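\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\PC}{PC}
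\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\title[Multipliers via the maximum principle]{Multipliers of post-critically finite endomorphisms via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Le recently proved that the nonzero multipliers of a post-critically finite endomorphism of $\PP^N$ of degree at least two lie outside the closed unit disc. We give a short and elementary proof. Averaging over small circles produces inverse branches of all iterates, on balls of an explicit radius, along the multiplicity strata of the post-critical hypersurface. With these branches, a nonzero multiplier of modulus at most one yields a nonconstant recurrent holomorphic disc, and the maximum principle shows that there is no such disc. The argument also gives Le's extension to polarized endomorphisms of normal projective varieties.
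\end{abstract}

\keywords{Post-critically finite endomorphisms, multipliers, inverse branches, recurrent discs}
\subjclass[2020]{Primary 32H50, 37F80}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a holomorphic endomorphism $f$ of $\PP^N$ of degree $d\geq2$, and write $\PC(f)$ for the closure of the set of critical values of its iterates. One calls $f$ \emph{post-critically finite} (PCF) when $\PC(f)$ is algebraic and different from $\PP^N$. At a point $x$ of period $\ell$, the eigenvalues of $D_xf^\ell$ are called \emph{multipliers}.

For $N=1$, it is classical that a PCF map has no multiplier $\lambda$ with $0<|\lambda|\leq1$ \cite[Corollary~14.5]{Mil06}. Le raised the question for general $N$ in \cite{Le22} and settled it in \cite{Le26}. The purpose of this note is to give a simpler proof of that result.

\begin{mainthm}[Le \cite{Le26}]
Let $f$ be a PCF endomorphism of $\PP^N$ of degree $d\geq2$, and let $x$ be fixed by $f^\ell$, where $\ell\geq1$. Then $|\lambda|>1$ for every nonzero eigenvalue $\lambda$ of $D_xf^\ell$.
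\end{mainthm}

Partial results go back to Forn\ae ss and Sibony \cite{FS94}, Ueda \cite{Ued98}, Jonsson \cite{Jon98} and Astorg \cite{Ast20}. The cases $N=2$ and $x\notin\PC(f)$ are treated in \cite{Le22}. The weak inequality $|\lambda|\geq1$ follows from the work of Sun and Zhao \cite{SZ26}, who show that the nonzero multipliers are carried by a periodic algebraic subvariety, the \emph{algebraic core}. The two proofs in \cite{Le26} are the only proofs of the full statement known to us.

\subsection*{The setting}
As in \cite{Le22}, we work with a lift to $\CC^m$, where $m=N+1$. A \emph{PCF homogeneous map} is a homogeneous polynomial map $F\colon\CC^m\to\CC^m$ of degree at least two, with $F^{-1}(0)=\{0\}$, for which a single nonconstant homogeneous polynomial $Q$ vanishes at the critical values of all the iterates $F^n$. The Main Theorem comes from two statements about such maps.

\subsection*{Recurrent discs}
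A \emph{disc} is a holomorphic map defined on the unit disc $\DD$. A disc $\varphi\colon\DD\to\CC^m$ is \emph{recurrent} if $F^{n_j}\circ\varphi\to\varphi$ locally uniformly for some integers $n_j\geq1$.

\begin{thmA}
Every recurrent disc of a PCF homogeneous map is constant.
\end{thmA}

The disc is allowed to lie inside the hypersurface $\{Q=0\}$, or inside its singular locus.

\subsection*{Backward orbits of arcs}
Let $p$ be a fixed point of $F$. A \emph{formal arc} at $p$ is an element of $\CC[[t]]^m$ with constant term $p$. A \emph{backward orbit} is a sequence $(\hb_n)_{n\geq0}$ of formal arcs at $p$ with $F(\hb_{n+1})=\hb_n$.

\begin{thmB}
Let $(\hb_n)$ be a backward orbit at a fixed point of a PCF homogeneous map. Let $P$ be a polynomial and $\mu\geq1$ an integer such that
\[
P(\hb_n)=c_nt^\mu+O(t^{\mu+1})\qquad\text{for every }n\geq0.
\]
Then $\inf_n|c_n|=0$.
\end{thmB}

By linear algebra, a nonzero multiplier $\lambda$ gives a backward orbit with $\mu=1$ and $c_n=\lambda^{-n}$, so Theorem~B implies the Main Theorem.

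Larger values of $\mu$ serve at singular points. An endomorphism $g$ of a projective variety $X$ is \emph{polarized} if $g^*\mathcal L\simeq\mathcal L^{\otimes d}$ with $\mathcal L$ ample and $d\geq2$. Its \emph{branch locus} is the image of the set of points where it is not locally biholomorphic.

\begin{thmC}[Le {\cite[Theorem~C]{Le26}}]
Let $X$ be a normal projective variety with a polarized endomorphism $g$. Suppose that a proper closed algebraic subset $B\subset X$ contains $\Sing X$ and the branch loci of all the iterates of $g$. If $g^\ell(x)=x$, where $\ell\geq1$, then $|\lambda|>1$ for every nonzero eigenvalue $\lambda$ of $D_xg^\ell$ on the Zariski tangent space $T_xX$.
\end{thmC}

\subsection*{The route}
We stratify $\CC^m$ by the order of vanishing of $Q$ in one fixed direction. The strata need be neither smooth nor invariant. A point of a stratum is the centre of a small circle which avoids $\{Q=0\}$. The averages of the branches of $F^{-n}$ over such circles are bounded holomorphic maps on a ball of $\CC^m$ which does not depend on $n$, and on the stratum they are true inverse branches (Proposition~\ref{prop:branches}).

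Both theorems follow from this. For Theorem~A, we form a bounded set which is locally a union of positive-dimensional fixed-point sets of limits of these branches, and we maximize a strictly plurisubharmonic function on its closure. For Theorem~B, the explicit radius of the balls lets us replace the formal arcs by bounded holomorphic maps on one common domain. If $\inf|c_n|>0$, their limits contain a nonconstant recurrent disc. Attracting, parabolic and irrationally neutral multipliers are thus excluded together, wherever the periodic point lies.

\subsection*{Relation with earlier work}
Each proof in \cite{Le26} first makes the map locally invertible by passing to the normalization of an invariant subvariety. The first uses the algebraic core, whose construction relies on resolution of singularities. The second uses Artin approximation and a lemma of Ueda on branched coverings. Each then builds a holomorphic retract and finds a rotation disc in it. That disc is excluded by means of a covering space, a second retract, the Lie group of automorphisms of a hyperbolic manifold, and the theorems of Fatou and of F.~and M.~Riesz on radial limits. None of these steps occurs here. Besides basic function theory and the lifting of maps through coverings, our proof of the Main Theorem uses only the four textbook facts of Section~\ref{ssec:tools}. We do not reprove the separate results \cite[Theorems~A and~B]{Le26} on radial limits and on multiplier transfer.

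Several ideas are borrowed. The use of normal families of inverse branches is due to Ueda \cite{Ued98}. Proposition~\ref{prop:branches} is a quantitative relative of \cite[Lemma~2.3.1]{SZ26}, where sections of all iterates near a general point of a subvariety are obtained from a log resolution; our proof is a form of Puiseux's theorem with parameters. Theorem~A is in the line of the exclusion of rotation domains \cite{Ued98}, of returns to the identity on invariant subvarieties \cite[Section~2.4]{SZ26}, and of rotation discs \cite[Corollary~1.1]{Le26}. Minimal sets in a compact space of holomorphic maps are also used in \cite[Section~2.4]{SZ26}. The idea of passing from formal arcs which lift through every iterate to convergent ones is due to Sun and Zhao, and is developed in \cite[Appendix~A]{Le26}. What appears to be new is the averaged branches with their explicit radius, and the maximum principle argument.

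\subsection*{Organization}
After the preliminaries of Section~\ref{sec:prelim}, we construct the inverse branches in Section~\ref{sec:branches} and prove Theorem~A in Section~\ref{sec:discs}. Theorem~B and the Main Theorem are proved in Section~\ref{sec:arcs}. Section~\ref{sec:singular} is needed only for Theorem~C.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm. Convergence of holomorphic maps is always locally uniform.

\subsection{Classical tools}\label{ssec:tools}
The first three facts belong to the local theory of analytic sets \cite{GrRe84}.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*]
\item \emph{Open mapping theorem.} A finite holomorphic map from a complex space of pure dimension $m$ to $\CC^m$ is open. Here finite means proper with finite fibres.
\item \emph{Nullstellensatz.} If a holomorphic germ vanishes on the common zero set of germs $G_1,\dots,G_s$, then one of its powers lies in the ideal which they generate.
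\item \emph{Curve selection.} Let $Y'\subset Y$ be analytic sets, and let $y\in Y'$ be a limit of points of $Y\setminus Y'$. There is a disc $\eta\colon\DD\to Y$ with $\eta(0)=y$ and $\eta(\DD)\not\subset Y'$. In particular, a non-isolated point of $Y$ is the centre of a nonconstant disc in $Y$.
\item \emph{Birkhoff's recurrence theorem.} A continuous self-map $T$ of a nonempty compact metric space has a point $\alpha$ with $T^{n_j}(\alpha)\to\alpha$ for some integers $n_j\geq1$.
\end{enumerate}
For (T3), one represents a local component of $Y$ not contained in $Y'$ as a branched covering of a ball, and parametrizes a branch of the preimage of a general line through the centre. For (T4), one takes any point of a minimal nonempty closed invariant set.

\subsection{The strata}\label{ssec:strata}
Until the end of Section~\ref{sec:arcs}, $F$ is a PCF homogeneous map of $\CC^m$, with polynomial $Q$. Each $F^n$ is finite and open, and is a locally biholomorphic finite covering over $\{Q\neq0\}$. By homogeneity we can fix $R>0$ such that
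\begin{equation}\label{eq:escape}
|F(z)|\geq2|z|\qquad\text{whenever }|z|\geq R.
\end{equation}
Every fixed point $p$ then satisfies $|p|<R$, and
\begin{equation}\label{eq:bound}
|z|\leq\max\bigl(R,|F^n(z)|\bigr)\qquad(z\in\CC^m,\ n\geq0).
\end{equation}

Fix a unit vector $u$ with $Q(u)\neq0$, let $\delta:=\deg Q$, and define polynomials $q_k$ and algebraic sets $H_k$ by
\[
Q(z+su)=\sum_{k=0}^{\delta}q_k(z)s^k,\qquad H_k:=\{q_0=\dots=q_{k-1}=0\}.
\]
Since $q_\delta$ is the nonzero constant $Q(u)$, we have $\CC^m=H_0\supset H_1\supset\dots\supset H_{\delta+1}=\emptyset$. The \emph{strata} are the sets $H_k\setminus H_{k+1}=H_k\cap\{q_k\neq0\}$.

\subsection{Formal arcs and Puiseux arcs}\label{ssec:arcs}

\begin{lemma}\label{lem:formal}
Let $F(p)=p$, and let $v$ be an eigenvector of $A:=D_pF$ with eigenvalue $\lambda\neq0$. There is a backward orbit with $\hb_n=p+\lambda^{-n}vt+O(t^2)$.
\end{lemma}

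\begin{proof}
The given terms satisfy $F(\hb_{n+1})=\hb_n$ modulo $t^2$. For $j\geq2$, the coefficients $x_n$ of $t^j$ in $\hb_n$ must solve
\[
Ax_{n+1}-x_n=y_n\qquad(n\geq0),
\]
where the $y_n$ depend only on coefficients of lower order. Split $\CC^m$ into two invariant subspaces, with $A$ invertible on the first and nilpotent on the second. On the first, take $x_0:=0$ and $x_{n+1}:=A^{-1}(x_n+y_n)$. On the second, take the finite sum $x_n:=-(y_n+Ay_{n+1}+A^2y_{n+2}+\cdots)$.
\end{proof}

For $r>0$, let $\HH_r:=\{\zeta\in\CC:\operatorname{Re}\zeta<\log r\}$, and write $t=e^\zeta$ on this half-plane. A \emph{Puiseux arc of radius $r$} is a bounded holomorphic map $\gamma$ on $\HH_r$ which has the period $2\pi i\nu$ for some integer $\nu\geq1$. By Riemann's theorem on removable singularities, it is the sum of a power series in $t^{1/\nu}=e^{\zeta/\nu}$ which converges for $|t|<r$. As for formal arcs, $O(t^M)$ denotes a series with no term of exponent less than $M$. The Schwarz lemma, in the variable $t^{1/\nu}$, reads:
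\begin{equation}\label{eq:schwarz}
\text{if $|\gamma|\leq C$ on $\HH_r$ and $\gamma=O(t^M)$, then $|\gamma|\leq C\,|t/r|^M$ on $\HH_r$.}
\end{equation}

The next lemma is a weak form of Artin's approximation theorem \cite{Art68}. It has a short proof because fractional powers are allowed.

\begin{lemma}\label{lem:approx}
Let $P_1,\dots,P_s$ be polynomials which vanish on a formal arc $\hat\gamma$, and let $M\geq1$ be an integer. They vanish on some Puiseux arc $\gamma$ with $\gamma=\hat\gamma+O(t^M)$.
\end{lemma}

\begin{proof}
Write $\hat\gamma=b(t)+t^M\hat w(t)$, with $b$ polynomial and $\hat w(0)=0$. The common zero set $Y$ of the polynomials $G_j(t,w):=P_j(b(t)+t^Mw)$ contains the origin. If $t$ vanished on $Y$ near the origin, then by (T2) a power of $t$ would lie in the ideal of $\CC\{t,w\}$ generated by the $G_j$. This is impossible, as $G_j(t,\hat w(t))=0$ for all $j$. So (T3) gives a disc $\tau\mapsto(t(\tau),w(\tau))$ in $Y$, centred at the origin, with $t(\tau)\not\equiv0$. After a change of coordinate near $0$ we have $t(\tau)=\tau^\nu$. Take $\gamma:=b(t)+t^Mw(t^{1/\nu})$, with a small radius.
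\end{proof}

\section{Inverse branches along the strata}\label{sec:branches}

\begin{proposition}\label{prop:branches}
There is $c>0$ with the following property. Let $a\in H_k\setminus H_{k+1}$ with $|a|\leq R$, and let $B_a\subset\CC^m$ be the open ball with centre $a$ and radius
\[
\rho(a):=\bigl(c\,|q_k(a)|\bigr)^{k+1}.
\]
For every $n\geq0$ there is a finite set $\Sigma_n(a)$ of holomorphic maps $B_a\to\CC^m$, bounded by $R+2$, such that
\begin{equation}\label{eq:fibre}
F^{-n}(z)=\{\sigma(z):\sigma\in\Sigma_n(a)\}\qquad\text{for every }z\in B_a\cap H_k.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: circles which avoid $\{Q=0\}$.} As $a\in H_k$ and $|a|\leq R$, there is a constant $C$, independent of $a$ and $k$, such that $|q_k(a)|\leq C$ and
\[
\bigl|Q(z+su)-q_k(a)s^k\bigr|\leq C\bigl(|z-a|+|s|^{k+1}\bigr)\qquad(|z-a|\leq1,\ |s|\leq1).
\]
Set $c:=1/(3C)$ and $\varepsilon:=c\,|q_k(a)|<1$. For $z\in B_a$ and $|s|=\varepsilon$, the right-hand side is at most $2C\varepsilon^{k+1}=\frac23|q_k(a)s^k|$. So $s\mapsto Q(z+su)$ has no zero on the circle $|s|=\varepsilon$, and by Rouch\'e's theorem it has exactly $k$ zeros inside, counted with multiplicity. If moreover $z\in H_k$, then $s=0$ accounts for all of them, so that
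\begin{equation}\label{eq:punctured}
Q(z+su)\neq0\qquad(z\in B_a\cap H_k,\ 0<|s|\leq\varepsilon).
\end{equation}

\emph{Step 2: averaging.} The map $(z,\theta)\mapsto z+\varepsilon e^{i\theta}u$ sends the simply connected space $B_a\times\RR$ into $\{Q\neq0\}$. It therefore has one continuous lift $g$ through $F^n$ for each sheet of the covering. These lifts are holomorphic in $z$, and bounded by $R+2$ in view of \eqref{eq:bound}. The translation $\theta\mapsto\theta+2\pi$ permutes them, so they have a common period $2\pi\nu$, with $\nu\geq1$ an integer. Let $\Sigma_n(a)$ consist of their averages
\[
\sigma_g(z):=\frac1{2\pi\nu}\int_0^{2\pi\nu}g(z,\theta)\,d\theta ,
\]
which are holomorphic on $B_a$ and bounded by $R+2$.

\emph{Step 3: the values on $H_k$.} Fix $z\in B_a\cap H_k$. By \eqref{eq:punctured}, the map $\tau\mapsto z+\varepsilon\tau^\nu u$ sends $\{0<|\tau|\leq1\}$ into $\{Q\neq0\}$. On the unit circle it has the lifts $e^{i\theta/\nu}\mapsto g(z,\theta)$. The circle is a deformation retract of the punctured disc, so each of them extends to a lift $g_z$ on $\{0<|\tau|\leq1\}$. Being bounded and holomorphic, $g_z$ extends across $\tau=0$, and $g_z(0)=\sigma_g(z)$ by the mean value property. Hence $F^n(\sigma_g(z))=z$.

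Conversely, there is one lift $g_z$ for each sheet, so for $\tau\neq0$ the points $g_z(\tau)$ fill the fibre of $F^n$ over $z+\varepsilon\tau^\nu u$. Since $F^n$ is open, every point of $F^{-n}(z)$ is a limit of points of these fibres as $\tau\to0$. It is therefore one of the points $g_z(0)$.
\end{proof}

\begin{example}
Let $F(x,y)=(x^2,y^2)$, $Q=xy$ and $a=(1,0)$. For $n\geq1$, the averages are the branches of $(x,y)\mapsto(x^{1/2^n},0)$. They are holomorphic on a full neighbourhood of $a$, but invert $F^n$ only on the stratum $\{y=0\}$.
\end{example}

\begin{corollary}\label{cor:branches}
Keep the notation of Proposition~\ref{prop:branches}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\psi$ be a holomorphic map on a domain $D\subset\CC$ with $F^n(\psi(D))\subset B_a\cap H_k$. Then $\psi=\sigma\circ F^n\circ\psi$ for some $\sigma\in\Sigma_n(a)$.
\item If $F^n(y)\in B_a\cap H_k$, then $\dist\bigl(y,F^{-n}(a)\bigr)\leq2(R+2)\,|F^n(y)-a|/\rho(a)$.
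\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:fibre}, the finitely many sets $\{\psi=\sigma\circ F^n\circ\psi\}$ cover $D$. One of them is uncountable, hence equal to $D$.

(2) Write $y=\sigma(F^n(y))$ with $\sigma\in\Sigma_n(a)$, and apply the Schwarz lemma to $\sigma-\sigma(a)$ on $B_a$.
\end{proof}

\section{Recurrent discs}\label{sec:discs}

\begin{proof}[Proof of Theorem~A]
Suppose that $\varphi$ is a nonconstant recurrent disc. Since $F$ is continuous with finite fibres, every $F^n\circ\varphi$ is again nonconstant and recurrent. Let $k\leq\delta$ be the largest integer such that $H_k$ contains the images of all the discs $F^n\circ\varphi$, $n\geq0$.

\emph{Step 1: an extremal point.} Call a nonconstant disc $\psi\colon\DD\to\CC^m$ \emph{returning} if there are discs $\psi_j$ and integers $n_j\geq1$ such that
\begin{equation}\label{eq:returning}
\psi_j\to\psi,\qquad F^{n_j}\circ\psi_j\to\psi\qquad\text{and}\qquad F^{n_j}(\psi_j(\DD))\subset H_k.
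\end{equation}
Let $K\subset H_k$ be the union of the images of all returning discs. We have $K\subset\{|z|\leq R\}$, because $|\psi(\tau)|>R$ would give $|\psi(\tau)|\geq2|\psi(\tau)|$ by \eqref{eq:escape} and \eqref{eq:returning}. Each disc $\psi=F^n\circ\varphi$ is returning, with $\psi_j=\psi$. By the choice of $k$, the polynomial $q_k$ thus does not vanish identically on $K$. Hence the upper semicontinuous function
\[
U(z):=\log|q_k(z)|+2|z|^2
\]
attains a finite maximum on the compact set $\overline K$, at a point $a$. Then $a\in H_k\setminus H_{k+1}$ and $|a|\leq R$, so Proposition~\ref{prop:branches} applies at $a$.

\emph{Step 2: analytic sets in $K$.} We claim that every $x\in K\cap B_a$ lies in a set $Y\subset K$ which is a closed analytic subset of $B_a$ without isolated points.

Write $x=\psi(\tau_0)$, with $\psi$, $\psi_j$ and $n_j$ as in \eqref{eq:returning}. Let $D$ be a small round neighbourhood of $\tau_0$. For large $j$, the sets $F^{n_j}(\psi_j(D))$ lie in a fixed compact subset of $B_a\cap H_k$, and Corollary~\ref{cor:branches}(1) gives $\sigma_j\in\Sigma_{n_j}(a)$ with
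\[
\psi_j=\sigma_j\circ F^{n_j}\circ\psi_j\quad\text{on }D.
\]
By Montel's theorem we may assume that $\sigma_j$ converges on $B_a$ to a holomorphic map $h$. Then $\psi=h\circ\psi$ on $D$. Let $Y$ be the analytic set $\{z\in B_a\cap H_k:h(z)=z\}$ with its isolated points removed. It contains $x$, since $\psi$ is nonconstant.

By (T3), each $y\in Y$ is the centre of a nonconstant disc $\eta\colon\DD\to Y$. The discs $\eta_j:=\sigma_j\circ\eta$ converge to $h\circ\eta=\eta$, and $F^{n_j}\circ\eta_j=\eta$ by \eqref{eq:fibre}. So $\eta$ is returning, and $y\in K$. This proves the claim.

\emph{Step 3: the maximum principle.} Let $B'$ be the closed ball with centre $a$ and radius $\rho':=\rho(a)/2$, and set $V(z):=U(z)-|z-a|^2$. By the choice of $a$,
\[
V\leq V(a)-\rho'^2\quad\text{on }K\cap\partial B'.
\]
As $V$ is continuous at $a\in\overline K$, there is $x\in K\cap B'$ with $V(x)>V(a)-\rho'^2$. Let $Y$ be the set given by Step~2 for this point. The maximum of $V$ on the compact set $Y\cap B'\subset K$ is then attained at a point $y$ in the interior of $B'$, and $q_k(y)\neq0$.

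Take a nonconstant disc $\eta$ in $Y$ centred at $y$. Near $0$, the function $V\circ\eta$ is the sum of $|\eta|^2$ and a harmonic function, so it is subharmonic. It has a local maximum at $0$, hence is constant near $0$. But its Laplacian $4|\eta'|^2$ does not vanish identically there, a contradiction.
\end{proof}

\section{Backward orbits of arcs and the Main Theorem}\label{sec:arcs}

The point of the next proposition is that the radius does not depend on $n$.

\begin{proposition}\label{prop:uniform}
Let $(\hb_n)$ be a backward orbit at a fixed point $p$, and let $M\geq1$ be an integer. There are $r>0$ and Puiseux arcs $\alpha_n$, $n\geq0$, all of radius $r$, such that
\[
\alpha_n=\hb_n+O(t^M)\qquad\text{and}\qquad|F^j\circ\alpha_n|\leq R\quad\text{on }\HH_r\quad(0\leq j\leq n).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an arc in a stratum.} Let $k$ be the least index for which the series $q_k(\hb_0)$ is nonzero, let $\omega\geq0$ be the order of this series, and set $M':=M+(k+1)\omega$. Lemma~\ref{lem:approx} gives a Puiseux arc $\beta$ with values in $H_k$ and $\beta=\hb_0+O(t^{M'})$. As $M'>\omega$, the series $q_k(\beta)$ has order exactly $\omega$. Since $|p|<R$, we can choose $r>0$ and $c'>0$ such that, for all $\zeta\in\HH_r$,
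\begin{equation}\label{eq:beta}
|\beta(\zeta)|\leq R,\qquad\beta(\zeta)\in H_k\setminus H_{k+1}\qquad\text{and}\qquad\rho(\beta(\zeta))\geq c'|t|^{(k+1)\omega}.
\end{equation}
With $\beta$ and $r$ chosen, we now fix $n$.

\emph{Step 2: the lifts of $\beta$.} Consider the holomorphic solutions $\alpha$ of $F^n\circ\alpha=\beta$. Each $\zeta_0\in\HH_r$ has a round neighbourhood $D$ with $\beta(D)\subset B_a\cap H_k$, where $a:=\beta(\zeta_0)$. The finitely many maps $\sigma\circ\beta$, $\sigma\in\Sigma_n(a)$, are solutions on all of $D$. By Corollary~\ref{cor:branches}(1), every germ of solution at a point of $D$ is the germ of one of them. So germs of solutions can be continued along every path in $\HH_r$, and by the monodromy theorem they extend to $\HH_r$.

We obtain finitely many solutions on $\HH_r$, whose values at each $\zeta$ fill $F^{-n}(\beta(\zeta))$ by \eqref{eq:fibre}. By \eqref{eq:bound}, each of them satisfies $|F^j\circ\alpha|\leq R$ for $0\leq j\leq n$. They are permuted by the translation by a period of $\beta$, so they are Puiseux arcs of radius $r$.

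\emph{Step 3: the lift which follows $\hb_n$.} The polynomials $q_0\circ F^n,\dots,q_{k-1}\circ F^n$ vanish on $\hb_n$. By Lemma~\ref{lem:approx}, there is a Puiseux arc $\gamma=\hb_n+O(t^{M'})$ such that $F^n\circ\gamma$ takes values in $H_k$. Its radius and the constants below may depend on $n$. We have $F^n\circ\gamma-\beta=O(t^{M'})$, so \eqref{eq:beta} gives
\[
\frac{|F^n(\gamma(\zeta))-\beta(\zeta)|}{\rho(\beta(\zeta))}\leq C_n|t|^M<1
\]
for small $|t|$. Corollary~\ref{cor:branches}(2), with $a=\beta(\zeta)$ and $y=\gamma(\zeta)$, now shows that $\gamma(\zeta)$ is within $2(R+2)C_n|t|^M$ of $F^{-n}(\beta(\zeta))$. Hence one of the finitely many solutions of Step~2, which we call $\alpha_n$, satisfies
\[
|\alpha_n(\zeta)-\gamma(\zeta)|\leq2(R+2)C_n|t|^M
\]
along a sequence with $t\to0$. The difference $\alpha_n-\gamma$ is a convergent power series in a root of $t$, so it has no term of exponent less than $M$. Thus $\alpha_n=\hb_n+O(t^M)$.
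\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $\kappa:=\inf_n|c_n|>0$. Take $r$ and $(\alpha_n)$ from Proposition~\ref{prop:uniform} with $M=\mu+1$, and let $C$ be the maximum of $|P|$ on $\{|z|\leq R\}$. For $0\leq j\leq n$, the Puiseux arc $\alpha:=F^j\circ\alpha_n$ is bounded by $R$ and equals $\hb_{n-j}+O(t^{\mu+1})$, so
\[
P(\alpha)=c_{n-j}t^\mu+O(t^{\mu+1}).
\]
By \eqref{eq:schwarz} we have $|P(\alpha)|\leq C|t/r|^\mu$, and hence $|c_{n-j}|r^\mu\leq C$. So $P(\alpha)-c_{n-j}t^\mu$ is bounded by $2C$, and \eqref{eq:schwarz} applies to it as well. Altogether, on $\HH_r$,
\begin{equation}\label{eq:class}
|\alpha|\leq R\qquad\text{and}\qquad\kappa|t|^\mu-2C|t/r|^{\mu+1}\leq|P(\alpha)|\leq C|t/r|^\mu .
\end{equation}

Let $\cC$ be the set of all holomorphic maps $\alpha\colon\HH_r\to\CC^m$, periodic or not, which satisfy \eqref{eq:class}. It is metrizable, and compact by Montel's theorem. It contains no constant map: the upper bound would force $P(\alpha)=0$, and the lower bound is positive for small $|t|$.

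The sets $\cC_n:=\{\alpha\in\cC:F^j\circ\alpha\in\cC\text{ for }0\leq j\leq n\}$ are compact and decrease with $n$, and $\alpha_n\in\cC_n$. Their intersection is therefore a nonempty compact set, which the continuous map $\alpha\mapsto F\circ\alpha$ sends into itself. By (T4) it contains a map $\alpha$ with $F^{n_j}\circ\alpha\to\alpha$ for some $n_j\geq1$. As $\HH_r$ is biholomorphic to $\DD$ and $\alpha$ is nonconstant, this contradicts Theorem~A.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $p\in\CC^{N+1}\setminus\{0\}$ lie over $x$, and let $F$ be a homogeneous polynomial lift of $f^\ell$, multiplied by a constant so that $F(p)=p$. For $z\neq0$, Euler's formula shows that $D_zF^n$ maps the line $\CC z$ onto $\CC F^n(z)$, and the map induced on the quotients by these lines is $D_{[z]}f^{\ell n}$. So the critical values of $F^n$ lie in the cone over $\PC(f)$. Thus $F$ is a PCF homogeneous map, with $Q$ any nonconstant homogeneous polynomial vanishing on $\PC(f)$.

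For the same reason, a nonzero eigenvalue $\lambda$ of $D_xf^\ell$ is an eigenvalue of $D_pF$. Let $v$ be an eigenvector, let $(\hb_n)$ be the backward orbit of Lemma~\ref{lem:formal}, and let $P$ be an affine function with $P(p+tv)=t$. Then $P(\hb_n)=\lambda^{-n}t+O(t^2)$. Theorem~B gives $\inf_n|\lambda|^{-n}=0$, that is, $|\lambda|>1$.
\end{proof}

\section{Singular varieties: proof of Theorem~C}\label{sec:singular}

We may assume that $\ell=1$ and $\dim X\geq1$. By a theorem of Fakhruddin \cite[Corollary~2.2]{Fak03}, $X$ has an embedding in some $\PP^{L-1}$ for which $g$ is the restriction of an endomorphism of $\PP^{L-1}$ of degree $d$. Let $F$ be a homogeneous lift of this endomorphism which fixes a point $p\neq0$ over $x$. It need not be PCF on $\CC^L$, but it preserves the cone $\hX\subset\CC^L$ over $X$, which is irreducible of dimension $m:=\dim X+1$. Away from the origin, $\hX$ is locally the product of $X$ with $\CC^*$. So $T_xX$ is an equivariant quotient of $T_p\hX$, and it suffices to treat a nonzero eigenvalue $\lambda$ of $D_pF$ on $T_p\hX$.

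\subsection{Theorems A and B on the cone}
As in \cite[Appendix~A]{Le26}, we compose the iterates with a finite projection. Choose a linear map $\pi\colon\CC^L\to\CC^m$ with $\hX\cap\ker\pi=\{0\}$, scaled so that $|\pi(y)|\geq|y|$ on $\hX$. The maps
\[
\pi_n:=\pi\circ F^n\colon\hX\to\CC^m\qquad(n\geq0)
\]
are finite, and open by (T1). Let $Z\subset\hX$ be the union of the origin, the cone over $B$, and the set where $\pi_0$ is not locally biholomorphic. It is an algebraic cone of dimension less than $m$, so some nonconstant homogeneous polynomial $Q$ vanishes on $\pi(Z)$. In local product coordinates, $F^n|_{\hX}$ has the form $(s,\xi)\mapsto(s^{d^n}w(\xi),g^n(\xi))$ with $w$ nowhere zero, so it is locally biholomorphic wherever $g^n$ is. Hence every $\pi_n$ is a locally biholomorphic finite covering over $\{Q\neq0\}$. Define $q_k$ and $H_k\subset\CC^m$ from $Q$ as before.

By homogeneity there is $R>0$ such that $|\pi_1(y)|\geq2|\pi_0(y)|$ for all $y\in\hX$ with $|\pi_0(y)|\geq R$. This replaces \eqref{eq:escape}. It gives $|\pi(p)|<R$ and, in place of \eqref{eq:bound},
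\[
|y|\leq|\pi(y)|\leq\max\bigl(R,|\pi_n(y)|\bigr)\qquad(y\in\hX,\ n\geq0).
\]
Sections~\ref{sec:branches}--\ref{sec:arcs} now apply to discs and arcs in $\hX$, with the following substitutions.

\emph{Section~\ref{sec:branches}.} The proofs use only that $F^n$ is open, is a locally biholomorphic finite covering over $\{Q\neq0\}$, and satisfies \eqref{eq:bound}. They hold word for word with $\pi_n$ in place of $F^n$, the maps $\sigma$ taking values in $\CC^L$. In particular $\sigma(B_a\cap H_k)\subset\hX$.

\emph{Theorem~A.} For a nonconstant recurrent disc $\varphi$ in $\hX$, let $k$ be maximal such that all the discs $\pi_n\circ\varphi$ lie in $H_k$. Call a nonconstant disc $\psi$ in $\CC^m$ returning if there are discs $\psi_j$ in $\hX$ and integers $n_j\geq1$ with
\[
\pi\circ\psi_j\to\psi,\qquad\pi_{n_j}\circ\psi_j\to\psi\qquad\text{and}\qquad\pi_{n_j}(\psi_j(\DD))\subset H_k.
\]
The discs $\pi_n\circ\varphi$ are returning, with $\psi_j=F^n\circ\varphi$. In Step~2 we get $\psi_j=\sigma_j\circ\pi_{n_j}\circ\psi_j$, and we let $h$ be a limit of the maps $\pi\circ\sigma_j$. Then $\psi=h\circ\psi$, and the discs $\eta_j=\sigma_j\circ\eta$ lie in $\hX$ and satisfy $\pi\circ\eta_j\to\eta$ and $\pi_{n_j}\circ\eta_j=\eta$. The rest takes place in $\CC^m$ and is unchanged.

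\emph{Proposition~\ref{prop:uniform} and Theorem~B.} Let $(\hb_n)$ be a backward orbit on which the equations of $\hX$ vanish. In Step~1, use $\pi(\hb_0)$ in place of $\hb_0$. In Step~2, solve $\pi_n\circ\alpha=\beta$ with $\alpha$ valued in $\hX$. In Step~3, replace $F^n$ by $\pi_n$, and include the equations of $\hX$ when applying Lemma~\ref{lem:approx}. The arcs $\alpha_n$ then lie in $\hX$, and the proof of Theorem~B applies with $\cC$ consisting of maps into $\hX$.

\subsection{A backward orbit which detects the multiplier}
An eigenvector in $T_p\hX$ need not be tangent to an arc in $\hX$, so Lemma~\ref{lem:formal} needs a substitute. We use the Fitting decomposition and a formal generalized eigenfunction, as in \cite[Sections~7.1--7.2]{Le26}; see also \cite[Section~3.1]{SZ26}.

Let $(\cO,\fm)$ be the completed local ring of $\hX$ at $p$, and let $T:=F^*$. Formal arcs in $\hX$ at $p$ are the local homomorphisms of $\CC$-algebras $\cO\to\CC[[t]]$. In these terms a backward orbit is a sequence with $\hb_{n+1}\circ T=\hb_n$.

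Each finite-dimensional algebra $\cO/\fm^s$ is the direct sum of the image and the kernel of a high power of $T$. The image is a subalgebra on which $T$ is an automorphism, and the kernel is an ideal. So the map equal to $T^{-1}$ on the image and to $0$ on the kernel is an algebra endomorphism. These maps are compatible as $s$ varies, and define a local endomorphism $S$ of $\cO$ with $S^2\circ T=S$.

The generalized $\lambda$-eigenspaces $E_s$ of $T$ on $\fm/\fm^s$ form a system of surjections $E_{s+1}\to E_s$, and $E_2\neq0$. So there is a nonzero $\phi\in\fm$ whose class lies in $E_s$ for every $s$. The completed local ring of a variety is reduced \cite[\S32]{Mat89}, hence there is a formal arc $\eta$ with $\eta(\phi)\neq0$. Indeed, take a prime ideal which is maximal among those not containing $\phi$. The quotient by it is a complete local domain of dimension one, whose normalization is $\CC[[t]]$.

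On $E_{\mu+1}$, the only eigenvalue of $S$ is $\lambda^{-1}$. So the coefficient of $t^\mu$ in $\eta(S^n\phi)$ is $\lambda^{-n}\chi_\mu(n)$ for all $n\geq0$, where $\chi_\mu$ is a polynomial. As $\eta(\phi)\neq0$, there is a least $\mu\geq1$ with $\chi_\mu\not\equiv0$. Choose $n_0\geq1$ with $\inf_{n\geq n_0}|\chi_\mu(n)|>0$, and a polynomial $P$ on $\CC^L$ congruent to $\phi$ modulo $\fm^{\mu+1}$. Since $S^2\circ T=S$, the arcs $\hb_n:=\eta\circ S^{n+n_0}$ form a backward orbit in $\hX$, and
\[
P(\hb_n)=\lambda^{-n-n_0}\chi_\mu(n+n_0)\,t^\mu+O(t^{\mu+1}).
\]
By Theorem~B on $\hX$, the moduli of these coefficients have infimum zero. Hence $|\lambda|>1$, and Theorem~C is proved.\qed

\begin{thebibliography}{GrRe84}

\bibitem[Art68]{Art68}
M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Ast20]{Ast20}
M.~Astorg, \emph{Dynamics of post-critically finite maps in higher dimension}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1609.02717.

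\bibitem[Fak03]{Fak03}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[FS94]{FS94}
J.~E. Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension. I}, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem[GrRe84]{GrRe84}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[Jon98]{Jon98}
M.~Jonsson, \emph{Some properties of $2$-critically finite holomorphic maps of $\PP^2$}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 171--187.

\bibitem[Le22]{Le22}
V.~T. Le, \emph{Periodic points of post-critically algebraic holomorphic endomorphisms}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1906.04097.

\bibitem[Le26]{Le26}
V.~T. Le, \emph{Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling}, arXiv:2611.35828, 2026.

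\bibitem[Mat89]{Mat89}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[Mil06]{Mil06}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton University Press, 2006.

\bibitem[SZ26]{SZ26}
R.~Sun and S.~Zhao, \emph{Postcritically finite endomorphisms II: algebraic core and Fatou sets}, arXiv:2610.12246, 2026.

\bibitem[Ued98]{Ued98}
T.~Ueda, \emph{Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. \textbf{8} (1998), 319--334.

\end{thebibliography}

\end{document}
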